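# Exit problems for spectrally negative Lévy processes with boundaries depending on both running extrema

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Vu and Zhou solved the exit problem for a spectrally negative Lévy process whose lower boundary is a function of the running maximum. They left open the draw-up problem, in which the upper boundary is a function of the running minimum. We solve that problem in terms of the scale function. We then extend their main theorem to the case where both boundaries depend on both running extrema. No smoothness of the scale function is assumed. As an application we obtain an explicit and optimal Azéma–Yor embedding for spectrally negative processes of unbounded variation.

## 1. Introduction

Let $X$ be a spectrally negative Lévy process with non-monotone paths, Laplace exponent $\psi$, Gaussian variance $\varsigma^2$, running supremum $S$ and running infimum $I$. Write $P_x$ for its law started at $x$, and $P=P_0$. Let $\tau_b^+$ and $\tau_c^-$ be the first passage times strictly above $b$ and strictly below $c$.

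Fix $q\ge0$, with the convention $e^{-q\cdot\infty}=0$. Let $\Phi$ be the largest root of $\psi=q$. The $q$-scale function $W$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. Let $W'$ be its right derivative, and put
$$\lambda=\frac{W'}{W},\qquad Z_v(z)=e^{vz}\Big(1+(q-\psi(v))\int_0^z e^{-vy}W(y)\,dy\Big),\quad v\ge0 .$$

### Known results

Let $\tau=\inf\{t:X_t<\xi(S_t)\}$. The main theorem of Li, Vu and Zhou [13], which builds on [12, 17] and assumes $W$ differentiable, is
$$E[e^{-q\tau_s^+};\tau_s^+<\tau]=\exp\Big(-\int_0^s\lambda(r-\xi(r))\,dr\Big),\tag{1.1}$$
$$E[e^{-q\tau+vX_\tau};S_\tau\in ds]=e^{v\xi(s)-\int_0^s\lambda(r-\xi(r))dr}\,(\lambda Z_v-Z_v')(s-\xi(s))\,ds.\tag{1.2}$$
They ask for the analogue for general draw-up times, remarking that "it seems challenging to express the desired results in terms of the scale functions". The best related results that I know are the following.

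* **General draw-down.** Formulas (1.1)–(1.2) have been extended to Markov processes without positive jumps [2], to Gerber–Shiu functions [19], and to Parisian and reflected variants [20]. Additive functionals of $(S,X)$ are treated in [7]. All of these rely on the continuity of $S$. They do not treat boundaries driven by $I$, which jumps.
* **Draw-up.** The case of constant size is solved in [16, 8, 14]. Landriault, Li and Zhang [11] give an integral equation for constant size and general Markov processes, under differentiability assumptions. An affine boundary with exponential jumps occurs in the tax model of [1].
* **Both together.** Vardar Acar and Akdoğan [18] (2026) find the joint law of the maximum draw-down and maximum draw-up at an exponential time. This corresponds to two constant sizes. They assume unbounded variation and $W\in C^2$.
* **Embeddings.** The explicit Skorokhod embeddings in [5, 15] use local times, and [15] needs an admissibility condition on the target law.

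### What is new

Theorem 1 solves the open problem of [13] for Borel boundaries. Applied to $-X$, it solves the general draw-down problem for spectrally positive processes.

Theorem 2 is the main result. It gives the joint law of the exit time, the exit side, and the values of $I$, $S$ and $X$, for the moving interval $[\xi(I,S),\eta(I,S)]$. Formulas (1.1)–(1.2) are the case where $\xi$ depends only on $S$ and $\eta$ is constant.

Theorem 3 solves the inverse problem. It constructs a draw-up boundary that produces a prescribed stopped law.

## 2. Results

### 2.1 General draw-up times

Call a Borel function $\eta:(-\infty,m]\to\mathbb R$ *separated* if $\eta(u)-u$ is bounded below by a positive constant on every compact set. For $u'<u\le m$ define
$$k(u,u')=\frac{W'(\eta(u)-u')}{W(\eta(u)-u)},$$
$$R_\eta(u,u')=\sum_{j\ge1}(-1)^j\int_{u=u_0>u_1>\dots>u_j=u'}\ \prod_{i=1}^jk(u_{i-1},u_i)\,du_1\cdots du_{j-1}.$$
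The series converges at a factorial rate, by (3.7) below. For a locally finite measure $\phi$ on $(-\infty,m]$ put
$$\mathcal V_\eta\phi(du)=\frac{\phi(du)+\big(\int_{(u,m]}R_\eta(w,u)\,\phi(dw)\big)\,du}{W(\eta(u)-u)} .$$
This expression involves the process only through $W$.

**Theorem 1.** Let $\eta$ be separated on $(-\infty,0]$. Put
$$\sigma=\inf\{t\ge0:X_t>\eta(I_t)\},\qquad \nu(du)=E[e^{-q\sigma};I_\sigma\in du].$$
Then $X_\sigma=\eta(I_\sigma)$ on $\{\sigma<\infty\}$, and $\nu$ is the unique measure on $(-\infty,0]$ satisfying
$$\int_{[y,0]}W(\eta(u)-y)\,\nu(du)=W(-y),\qquad y\le0 .\tag{2.1}$$
Explicitly,
$$\nu=\mathcal V_\eta\phi_0,\qquad \phi_0(du)=W(0)\delta_0(du)+W'(-u)\,du .$$
Moreover, for $c<0$, $v\ge0$ and $z>c$,
$$E\big[e^{-q\tau_c^-+v(X_{\tau_c^-}-c)};\tau_c^-<\sigma\big]=Z_v(-c)-\int_{[c,0]}Z_v(\eta(u)-c)\,\nu(du),\tag{2.2}$$
$$E\big[e^{-q\tau_c^-};X_{\tau_c^-}=c,\ \tau_c^-<\sigma\big]=\frac{\varsigma^2}{2}\Big(W'(-c)-\int_{[c,0]}W'(\eta(u)-c)\,\nu(du)\Big),\tag{2.3}$$
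$$E\int_0^{\sigma\wedge\tau_c^-}e^{-qt}\mathbf 1_{\{X_t\in dz\}}\,dt=\Big(\int_{[c,0]}W(\eta(u)-z)\,\nu(du)-W(-z)\Big)dz.\tag{2.4}$$

### 2.2 Boundaries depending on both extrema

Let $D=(-\infty,0]\times[0,\infty)$. Let $\xi,\eta:D\to\mathbb R$ be Borel, with $\eta\le b$ for some $b>0$. Put
$$\tau=\inf\{t\ge0:X_t<\xi(I_t,S_t)\},\qquad \sigma=\inf\{t\ge0:X_t>\eta(I_t,S_t)\},\qquad T=\tau\wedge\sigma .$$
We make two assumptions.

**(H1)** The functions $s-\xi(m,s)$ and $\eta(m,s)-m$ are bounded below by a positive constant on each compact subset of $D$.

**(H2)** There are Borel functions $\alpha,\beta$ with values in $[-\infty,\infty]$ such that, on $D$,
$$\xi(m,s)>m\iff m<\alpha(s),\qquad\quad \eta(m,s)<s\iff s>\beta(m).$$

Note that $\beta\le b$. Condition (H2) is automatic when $\xi=\xi(s)$ and $\eta=\eta(m)$: take $\alpha=\xi$ and $\beta=\eta$. It also holds when $\xi(m,s)-m$ is continuous and nonincreasing in $m$, and $\eta(m,s)-s$ is continuous and nonincreasing in $s$. An example is the retracement level $\xi=\kappa m+(1-\kappa)s-d$, with $\kappa\in[0,1]$ and $d>0$.

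For $(m,s)\in D$, let $P_{m,s}$ mean that $X_0=s$ and $I_t=m\wedge\inf_{[0,t]}X$. Thus $P_{0,0}=P$. For bounded Borel $f,g$ we compute
$$h(m,s)=E_{m,s}\big[e^{-q\sigma}f(I_\sigma,S_\sigma);\sigma<\tau\big]+E_{m,s}\big[e^{-q\tau}g(I_\tau,S_\tau,X_\tau);\tau<\sigma\big].$$

Call $(m,s)\in D$ *live* if $m<s<\beta(m)$. For a live pair define
$$\ell=\ell(m,s)=\begin{cases}\xi(m,s),&m<\alpha(s),\\ \alpha(s),&m\ge\alpha(s),\end{cases}\qquad \Lambda(m,s)=\lambda\big(s-(m\vee\xi(m,s))\big).$$
Observe that $m\vee\ell=m\vee\xi(m,s)$. The function $\eta_s(u)=\eta(u,s)\wedge s$ is separated on $(-\infty,m]$. Let $\phi_{m,s}$ be the measure on $(-\infty,m]$ with
$$\phi_{m,s}([y,m])=W(s-y)\big(\lambda(s-m)-\lambda(s-y)\big).$$
It exists because $\lambda$ is nonincreasing and right-continuous (Section 3). Put
$$K_{m,s}=\mathbf 1_{[\ell,m)}\cdot\mathcal V_{\eta_s}\phi_{m,s}.$$
Put $C_{m,s}=0$ if $\ell=-\infty$. Otherwise let $C_{m,s}$ be the measure on $(-\infty,\ell]$ with Laplace transform
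$$\int e^{v(z-\ell)}C_{m,s}(dz)=\Lambda(m,s)Z_v(s-\ell)-Z_v'(s-\ell)-\int Z_v(\eta_s(u)-\ell)\,K_{m,s}(du).\tag{2.5}$$
Lemma 3 shows that $K_{m,s}$ and $C_{m,s}$ are well-defined finite positive measures. Finally, set $e_m(s,r)=\exp(-\int_s^r\Lambda(m,t)\,dt)$ and
$$\begin{aligned}h_0(m,s)={}&e_m(s,\beta(m))\,f(m,\beta(m))\\&+\int_s^{\beta(m)}e_m(s,r)\Big[\int g(m\wedge z,r,z)\,C_{m,r}(dz)+\int_{\{\beta(u)\le r\}}f(u,r)\,K_{m,r}(du)\Big]dr,\\ \mathcal KF(m,s)={}&\int_s^{\beta(m)}e_m(s,r)\int_{\{\beta(u)>r\}}F(u,r)\,K_{m,r}(du)\,dr .\end{aligned}$$

**Theorem 2.** Assume (H1) and (H2). For every live $(m,s)$,
$$h(m,s)=\sum_{j\ge0}\mathcal K^jh_0(m,s).\tag{2.6}$$
The error after $N$ terms is at most $\max(\|f\|_\infty,\|g\|_\infty)\,\big((b-s)\lambda(s-m)\big)^N/N!$.

For the starting point $(0,0)$, use (H1) to choose $\epsilon>0$ such that $\xi<-2\epsilon$ and $\eta>2\epsilon$ on $[-2\epsilon,0]\times[0,2\epsilon]$. Then
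$$h(0,0)=h(-\epsilon,0)+\int_{[-\epsilon,0]}\big(h(u,\epsilon)-h(-\epsilon,\epsilon)\big)\pi_\epsilon(du),\qquad \pi_\epsilon([y,0])=\frac{W(-y)}{W(\epsilon-y)},\tag{2.7}$$
and all pairs on the right are live.

From any of these starting points, almost surely $\tau\ne\sigma$ on $\{T<\infty\}$, and $X_\sigma=\eta(I_\sigma,S_\sigma)\wedge S_\sigma$ on $\{\sigma<\tau\}$.

For a race between a general draw-down and a monotone draw-up, the analogues of (1.1)–(1.2) do not need the series (2.6).

**Corollary.** Let $\xi=\xi(s)$ and $\eta=\eta(m)$ satisfy (H1), with $\eta$ nondecreasing. For $0<s<\eta(0)$ put $m_s=\inf\{m\le0:\eta(m)>s\}$. Then
$$E[e^{-q\tau_s^+};\tau_s^+<T]=G(s):=\exp\Big(-\int_0^s\lambda\big(r-(m_s\vee\xi(r))\big)\,dr\Big),$$
$$E[e^{-q\tau};\ \tau<\sigma,\ S_\tau\in ds,\ X_\tau\in dz]=G(s)\,C_{0,s}(dz)\,ds .$$

If $\eta\equiv b$, then $m_s=-\infty$, $\eta_s\equiv s$, and $K_{0,s}$ has mass $\Lambda(0,s)-\lambda(s-\xi(s))$. The right side of (2.5) becomes $(\lambda Z_v-Z_v')(s-\xi(s))$, and we recover (1.1)–(1.2).

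### 2.3 An Azéma–Yor embedding

In this subsection $q=0$, and $X$ has unbounded variation and does not drift to $-\infty$. Call an a.s. finite stopping time $U$ *regular* if
$$E[W(X_U-y);I_U\ge y]=W(-y)\quad\text{for all }y<0 .$$
If $X$ drifts to $+\infty$, then $W$ is bounded and every finite stopping time is regular: apply (3.3) below to $U\wedge\tau_b^+$ and let $b\to\infty$. For Brownian motion, $U$ is regular whenever $(X_{t\wedge U})$ is uniformly integrable.

Let $\mu$ be a probability measure on $\mathbb R$ with $\int W(z-y)\mu(dz)<\infty$ for all $y$. Its nonincreasing, left-continuous quantile function is $Q(t)=\sup\{z:\mu([z,\infty))\ge t\}$, for $0<t\le1$.

**Theorem 3.** A regular $U$ with $X_U\sim\mu$ exists if and only if
$$\int W(z-y)\,\mu(dz)\ge W(-y)\quad\text{for all }y<0.\tag{2.8}$$
In that case define, for $y<0$,
$$p(y)=\min\Big\{p\in[0,1]:\int_0^pW(Q(t)-y)\,dt=W(-y)\Big\},\qquad \eta_\mu(y)=Q(p(y)).$$
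Then $\eta_\mu$ is nondecreasing, the time $\sigma_\mu=\inf\{t>0:X_t>\eta_\mu(I_t)\}$ is regular, and $X_{\sigma_\mu}\sim\mu$. For every regular $U$ with $X_U\sim\mu$,
$$P(I_U\le y)\le P(I_{\sigma_\mu}\le y)=1-p(y),\qquad y<0 .$$

For Brownian motion and centred $\mu$, this is the mirror image of the Azéma–Yor embedding [3] with the Blackwell–Dubins bound [6]. When $X$ drifts to $+\infty$, it embeds every law that can be embedded by a finite stopping time.

## 3. Preliminaries

We use the two-sided exit identities ([10, Theorem 8.1], [13, Lemma 1]). For $c\le x\le b$ with $c<b$,
$$E_x[e^{-q\tau_b^+};\tau_b^+<\tau_c^-]=\frac{W(x-c)}{W(b-c)},\tag{3.1}$$
$$E_x\big[e^{-q\tau_c^-+v(X_{\tau_c^-}-c)};\tau_c^-<\tau_b^+\big]=Z_v(x-c)-\frac{W(x-c)}{W(b-c)}Z_v(b-c).\tag{3.2}$$
Let $y\le0<b$, and let $U\le\tau_b^+$ be a stopping time. The strong Markov property at $U$ in (3.1) gives
$$E[e^{-qU}W(X_U-y);I_U\ge y]=W(-y).\tag{3.3}$$
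Using a family of identities of this kind to find the law of an extremum is an idea of Azéma and Yor [3].

We also use standard excursion theory ([4, Chapters IV and VII]), as in [13, 17]. Under $P_s$, index the excursions $\varepsilon_r$ of $S-X$ by the level $r>s$ of the supremum. They form a Poisson point process of intensity $dr\,n(d\varepsilon)$, stopped at the first infinite excursion. Write $\zeta$ for the lifetime and $\bar\varepsilon$ for the height. Infinite excursions have infinite height, and
$$\tau_r^+=W(0)(r-s)+\sum_{s<t\le r}\zeta(\varepsilon_t).$$
Under $n$, the path $r-\varepsilon$ is strong Markov and evolves as $X$ until it returns to $r$.

The function $\lambda_0(z)=qW(0)+n(1-e^{-q\zeta}\mathbf 1_{\{\bar\varepsilon\le z\}})$ is finite, nonincreasing and right-continuous on $(0,\infty)$. For Borel $a>0$, the exponential formula gives
$$E_s\big[e^{-q\tau_r^+};\ \bar\varepsilon_t\le a(t)\text{ for all }t\in(s,r]\big]=\exp\Big(-\int_s^r\lambda_0(a(t))\,dt\Big).\tag{3.4}$$
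Comparison with (3.1) gives $W(z')=W(z)\exp\int_z^{z'}\lambda_0$ for $0<z<z'$. Hence $W$ is locally absolutely continuous on $[0,\infty)$, and $\lambda_0=\lambda$. In particular,
$$n(\bar\varepsilon>z)\le\lambda(z),\qquad n(e^{-q\zeta};z<\bar\varepsilon\le z')=\lambda(z)-\lambda(z').\tag{3.5}$$

Let $\theta_z=\inf\{t<\zeta:\varepsilon(t)>z\}$, with $\inf\emptyset=\infty$. Then
$$n\big(e^{-q\theta_z+v(z-\varepsilon(\theta_z))}\big)=\lambda(z)Z_v(z)-Z_v'(z)\qquad\text{for every }z>0.\tag{3.6}$$
This is known [13, 17]; we check that it needs no smoothness. Call the left side $c(z)$. It is right-continuous by dominated convergence. The compensation formula and (3.2) give, for $0<x<b$,
$$Z_v(x)-\frac{W(x)}{W(b)}Z_v(b)=\int_x^b\frac{W(x)}{W(z)}\,c(z)\,dz .$$
Taking right derivatives in $b$ yields (3.6).

**Lemma 1.** Let $\eta$ be separated on $(-\infty,m]$, and let $\phi$ be a locally finite measure there. Suppose a positive measure $\nu$ satisfies
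$$\int_{[y,m]}W(\eta(u)-y)\,\nu(du)=\phi([y,m])\quad\text{for all }y\le m .$$
Then $\nu=\mathcal V_\eta\phi$.

*Proof.* Fix $y$. Let $\delta=\inf_{[y,m]}(\eta(u)-u)$ and $L=\lambda(\delta)$. For $y\le u'<u\le m$,
$$0\le k(u,u')=\lambda(\eta(u)-u')\exp\int_{\eta(u)-u}^{\eta(u)-u'}\lambda\ \le\ Le^{L(u-u')}.$$
So the $j$-th term of $R_\eta(u,u')$ has absolute value at most
$$L^je^{L(u-u')}\frac{(u-u')^{j-1}}{(j-1)!}.\tag{3.7}$$

Put $\tilde\nu(du)=W(\eta(u)-u)\nu(du)$. Then $\tilde\nu([y,m])\le\phi([y,m])<\infty$. For a measure $\chi$ write $\chi k(du')=\big(\int_{(u',m]}k(u,u')\chi(du)\big)du'$. We have
$$W(\eta(u)-y)=W(\eta(u)-u)\Big(1+\int_y^uk(u,u')\,du'\Big).$$
By Tonelli's theorem, the hypothesis therefore says that $\tilde\nu+\tilde\nu k=\phi$. Iterating,
$$\tilde\nu=\sum_{j<N}(-1)^j\phi k^j+(-1)^N\tilde\nu k^N .$$
By (3.7), the last term tends to zero in total variation on $[y,m]$. ∎

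**Lemma 2.** Let $Y$ be a càdlàg path without positive jumps, and put $J_t=m\wedge\inf_{[0,t]}Y$. Let $\eta$ be separated on $(-\infty,m]$, with $Y_0\le\eta(J_0)$. If $\gamma=\inf\{t:Y_t>\eta(J_t)\}$ is finite, then $J$ is constant near $\gamma$ and $Y_\gamma=\eta(J_\gamma)$.

*Proof.* There are $\delta>0$ and times $t_i\ge\gamma$ tending to $\gamma$ with $Y_{t_i}>\eta(J_{t_i})\ge J_{t_i}+\delta$. Hence $Y_\gamma\ge J_\gamma+\delta$. Since $Y$ has no positive jump at $\gamma$, it stays strictly above $J_\gamma$ near $\gamma$, and so $J$ is constant near $\gamma$. It follows that $Y_\gamma\ge\eta(J_\gamma)$.

If $\gamma>0$, then $Y_\gamma\le Y_{\gamma-}\le\eta(J_\gamma)$. If $\gamma=0$, this inequality is the hypothesis. ∎

## 4. Proof of Theorem 1

By Lemma 2, on $\{\sigma<\infty\}$ we have $X_\sigma=\eta(I_\sigma)$, and $I$ is constant near $\sigma$.

Fix $y\le0<b$ and apply (3.3) to $U=\sigma\wedge\tau_b^+$:
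$$\begin{aligned}W(-y)={}&E\big[e^{-q\sigma}W(\eta(I_\sigma)-y);I_\sigma\ge y,\ \sigma<\tau_b^+\big]\\&+W(b-y)\,E\big[e^{-q\tau_b^+};I_{\tau_b^+}\ge y,\ \tau_b^+\le\sigma\big].\end{aligned}\tag{4.1}$$
As $b\to\infty$, the first term increases to the left side of (2.1). We show that the second term tends to zero.

Let $\pi_b(du)=E[e^{-q\tau_b^+};I_{\tau_b^+}\in du]$. By (3.1), $\pi_b([u,0])=W(-u)/W(b-u)$. Thus $\pi_b(\{0\})=W(0)/W(b)$, and for $u<u'\le0$,
$$\pi_b([u,u'))\le\frac{W(-u)-W(-u')}{W(b-u)}\le\frac{\phi_0([u,u'))}{W(b)} .$$
So $\pi_b\le\phi_0/W(b)$. If $\tau_b^+$ is finite and at most $\sigma$, then $\eta(I_{\tau_b^+})\ge b$. The second term of (4.1) is therefore at most
$$\frac{W(b-y)}{W(b)}\ \phi_0\big(\{u\in[y,0]:\eta(u)\ge b\}\big).$$
The ratio is at most $e^{|y|\lambda(b)}$, which stays bounded. The measure tends to zero because $\eta$ is finite. This proves (2.1). Since $\phi_0([y,0])=W(-y)$, Lemma 1 gives uniqueness and the formula for $\nu$.

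Now take the left side of any of (2.2)–(2.4), with $\sigma$ replaced by $\infty$ and with starting point $x>c$. Call it $F(x)$. The three functions $F$ are
$$Z_v(x-c)-a_vW(x-c),\qquad \tfrac{\varsigma^2}{2}(W'-\Phi W)(x-c),\qquad e^{-\Phi(z-c)}W(x-c)-W(x-z).$$
The first follows from (3.2) as $b\to\infty$, with a constant $a_v$. The other two are in [9, Theorems 2.6 and 2.7].

Since $I$ is constant near $\sigma$, the times $\sigma$ and $\tau_c^-$ are never equal and finite, and $\{\sigma<\tau_c^-\}=\{\sigma<\infty,\ I_\sigma\ge c\}$. By the strong Markov property at $\sigma$, the quantity we want is
$$F(0)-\int_{[c,0]}F(\eta(u))\,\nu(du).$$
By (2.1) with $y=c$, the multiple of $W(x-c)$ in $F$ contributes zero. This gives (2.2)–(2.4). ∎

**Example 1 (constant size).** Let $\eta(u)=u+d$. Multiply (2.1) by $e^{vy}$, with $v>\Phi$, and integrate over $y<0$. This gives $E[e^{-q\sigma+vI_\sigma}]=1/Z_v(d)$, the known formula of [8].

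**Example 2 (stable process, affine boundary).** Let $\psi(v)=v^a$ with $1<a\le2$, and let $q=0$. Then $W(z)$ is proportional to $z^{a-1}$. Take $\eta(u)=d+\kappa u$ with $d>0$ and $\kappa<1$, and put $A=(X_\sigma-I_\sigma)/d$. Equation (2.1) becomes
$$E[(z-\kappa A)^{a-1};A\le z]=(z-1)^{a-1},\qquad z\ge1 .$$
Integrating against $z^{-w-a}dz$ gives, with $B$ the Beta function,
$$E[A^{-w};\sigma<\infty]=\frac{B(w,a)}{\int_0^1t^{w-1}(1-\kappa t)^{a-1}\,dt},\qquad w>0 .$$

**Remark (no formula of the form (1.1) exists).** Let $q>0$. Suppose that for some function $F$ and all $\eta,c$,
$$E[e^{-q\tau_c^-};\tau_c^-<\sigma]=\exp\Big(-\int_c^0F(\eta(u)-u)\,du\Big).$$
Take $\eta(u)=u+d$ and let $d\to\infty$. Then $-I$ at an independent exponential time of rate $q$ is exponentially distributed. Its Laplace transform is $q(\Phi-v)/\big(\Phi\cdot(q-\psi(v))\big)$ by [10, Section 8.1], so $\psi$ is quadratic. Hence no such formula holds when $X$ has jumps.

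## 5. Proof of Theorem 2 and the Corollary

### 5.1 One excursion

Fix a live pair $(m,r)$, and write $\ell=\ell(m,r)$. For an excursion $\varepsilon$ put $Y_t=r-\varepsilon(t)$ for $t<\zeta$, and $Y_\zeta=r$ if $\zeta<\infty$. Put $J_t=m\wedge\inf_{[0,t]}Y$. Define
$$\theta=\inf\{t<\zeta:Y_t<\ell\},\qquad \gamma=\zeta\wedge\inf\{t<\zeta:Y_t>\eta(J_t,r)\}.$$
Since $Y\le r$, we may replace $\eta(\cdot,r)$ by $\eta_r$ in the definition of $\gamma$. We record three pathwise facts.

**(a) The time $\theta$ is the lower exit time:** $\theta=\inf\{t<\zeta:Y_t<\xi(J_t,r)\}$.

The path $Y$ has no positive jumps, so it attains its infimum on compact intervals.

Suppose $m<\alpha(r)$, so that $\ell=\xi(m,r)>m$. Before $\theta$ we have $J=m$ and $Y\ge\xi(m,r)$. Now let $Y_t<\ell$. If $J_t=m$, the exit condition holds at $t$. Otherwise $Y_{t'}=J_{t'}<\alpha(r)$ for some $t'\le t$, and the exit condition holds at $t'$ by (H2).

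Suppose $m\ge\alpha(r)=\ell$. Before $\theta$ we have $J\ge\alpha(r)$, so $Y\ge J\ge\xi(J,r)$. If $Y_t<\ell$, then again $Y_{t'}=J_{t'}<\alpha(r)$ for some $t'\le t$.

**(b) If $\gamma<\infty$, then $Y_\gamma=\eta_r(J_\gamma)$. Also, $\gamma<\zeta$ if and only if $r>\beta(J_\gamma)$, and in that case $J_\gamma<m$.**

If $\gamma<\zeta$, Lemma 2 shows that $J$ is constant near $\gamma$ and $Y_\gamma=\eta_r(J_\gamma)$. The path exceeds this value at nearby times, so $\eta_r(J_\gamma)<r$, that is, $r>\beta(J_\gamma)$. Since $r<\beta(m)$, we get $J_\gamma<m$.

If $\gamma=\zeta<\infty$, then $Y_{\zeta-}=r$ and $J$ is constant just before $\zeta$. Hence $\eta(J_\zeta,r)\ge r$.

**(c) If $\theta<\infty$, then $J_\theta=m\wedge Y_\theta$ and $\theta\ne\gamma$.**

The first claim holds because $Y_\theta=\inf_{[0,\theta]}Y$. If $\theta=\gamma$, then $\gamma<\zeta$, so $J_\gamma<m$ by (b). This gives $Y_\gamma=J_\gamma$, contradicting $Y_\gamma=\eta_r(J_\gamma)>J_\gamma$.

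**Lemma 3.** We have
$$n(e^{-q\gamma};J_\gamma\in du,\ \ell\le J_\gamma<m)=K_{m,r}(du),\qquad n(e^{-q\theta};Y_\theta\in dz,\ \theta<\gamma)=C_{m,r}(dz).$$
The mass of $K_{m,r}$ is at most $\lambda(r-m)$.

*Proof.* Let $\chi(du)=n(e^{-q\gamma};J_\gamma\in du,\ J_\gamma<m)$. Its mass is at most $n(\bar\varepsilon>r-m)\le\lambda(r-m)$.

By (b), on finite excursions $\{\bar\varepsilon>r-m\}=\{J_\gamma<m\}$. Let $y\le m$. Using (3.5), the strong Markov property under $n$ at $\gamma$, and (3.1), we get
$$\lambda(r-m)-\lambda(r-y)=n(e^{-q\zeta};r-m<\bar\varepsilon\le r-y)=\int_{[y,m]}\frac{W(\eta_r(u)-y)}{W(r-y)}\,\chi(du).\tag{5.1}$$
On $\{\gamma=\zeta\}$ the ratio in the integrand equals $1$, as it should. Lemma 1 gives $\chi=\mathcal V_{\eta_r}\phi_{m,r}$, which is the first claim.

For the second claim we may assume $\ell>-\infty$. By (3.6),
$$n(e^{-q\theta+v(Y_\theta-\ell)})=\lambda(r-\ell)Z_v(r-\ell)-Z_v'(r-\ell).$$
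By (c), we must subtract the contribution of $\{\gamma<\theta<\infty\}$. On that event $\ell\le J_\gamma<m$. By the strong Markov property and (3.2), the contribution is
$$\int\Big[Z_v(\eta_r(u)-\ell)-\frac{W(\eta_r(u)-\ell)}{W(r-\ell)}Z_v(r-\ell)\Big]K_{m,r}(du).$$
The bracket vanishes when $\gamma=\zeta$, since then $\eta_r(u)=r$. Finally,
$$\int\frac{W(\eta_r(u)-\ell)}{W(r-\ell)}\,K_{m,r}(du)=\Lambda(m,r)-\lambda(r-\ell).$$
For $\ell<m$ this is (5.1) at $y=\ell$, and for $\ell\ge m$ both sides vanish. Subtracting gives exactly (2.5). ∎

### 5.2 The series

Work under $P_{m,s}$ with $(m,s)$ live. Call the excursion at level $r$ *significant* if
$$\bar\varepsilon_r>r-(m\vee\xi(m,r)).$$
By (H1) and $m<s$, significant excursions have locally bounded intensity. Let $\rho$ be the level of the first one. Almost surely $\rho>s$ and $\rho\ne\beta(m)$.

Before that excursion starts, $I=m$ and $X\ge\xi(m,S)$. Moreover $X\le S\le\eta(m,S)$ as long as $S\le\beta(m)$. So there is no exit before the earlier of the start of that excursion and $\tau^+_{\beta(m)}$.

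*Case $\rho>\beta(m)$.* For $r\in(\beta(m),\rho)$ we have $X_{\tau_r^+}=r>\eta(m,r)$. Hence $\sigma=\tau^+_{\beta(m)}<\tau$, with $I_\sigma=m$ and $X_\sigma=S_\sigma=\beta(m)$. By (3.4), this case contributes $e_m(s,\beta(m))f(m,\beta(m))$ to $h(m,s)$.

*Case $\rho=r<\beta(m)$.* Apply Section 5.1 to $\varepsilon_r$. By (c) there are three possibilities.

1. **$\theta<\gamma$.** By (a) and (c), the process exits at the lower boundary before $\sigma$, with $(I,S,X)=(m\wedge Y_\theta,r,Y_\theta)$.

2. **$\gamma<\theta$.** Then $u=J_\gamma$ lies in $[\ell,m)$. The inequality $u<m$ follows from (b) if $\gamma<\zeta$, and from significance if $\gamma=\zeta$. By (b) there are three subcases.
   * If $r>\beta(u)$, the process exits at the upper boundary during the excursion, with $(I,S,X)=(u,r,\eta_r(u))$.
   * If $r=\beta(u)$, it returns to $r$. It then exits at the upper boundary immediately, by the argument of the case $\rho>\beta(m)$.
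   * If $r<\beta(u)$, it returns to $r$ and restarts from the live pair $(u,r)$.

3. **$\gamma=\theta=\infty$.** There is no exit.

This proves the two pathwise assertions of the theorem up to the first restart. There are only finitely many restarts, because each one needs an excursion of height greater than $s-m$ at a level in $[s,b]$. So the assertions hold in general.

Put $\tilde h(u,r)=h(u,r)$ if $r<\beta(u)$, and $\tilde h(u,r)=f(u,r)$ otherwise. By the strong Markov property at the end of the excursion, the second case contributes
$$E_{m,s}\sum_{s<r<\beta(m)}\mathbf 1_{\{\rho\ge r\}}\,e^{-q\tau^+_{r-}}\,\Psi_r(\varepsilon_r),$$
where
$$\Psi_r=e^{-q\theta}g(m\wedge Y_\theta,r,Y_\theta)\mathbf 1_{\{\theta<\gamma\}}+e^{-q\gamma}\tilde h(J_\gamma,r)\mathbf 1_{\{\ell\le J_\gamma<m\}} .$$
Here we used that $\Psi_r$ vanishes on excursions that are not significant. By the compensation formula and (3.4), this contribution equals $\int_s^{\beta(m)}e_m(s,r)\,n(\Psi_r)\,dr$. Lemma 3 now gives
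$$h=h_0+\mathcal Kh .$$

For $u<m$ and $r\ge s$ we have $\lambda(r-u)\le\lambda(r-m)\le\lambda(s-m)$. The mass bound in Lemma 3 and induction on $N$ give
$$\mathcal K^N1(m,s)\le\frac{\big((b-s)\lambda(s-m)\big)^N}{N!}.$$
Since $|h|\le\max(\|f\|_\infty,\|g\|_\infty)$, iteration proves (2.6) and the error bound.

To prove (2.7), run one path from $0$ with the two initial minima $0$ and $-\epsilon$. Neither version exits before $\tau_\epsilon^+\wedge\tau^-_{-\epsilon}$. If $\tau^-_{-\epsilon}$ comes first, the two running minima agree from then on, so the payoffs agree. If $\tau_\epsilon^+$ comes first, the two versions restart from $(u,\epsilon)$ and $(-\epsilon,\epsilon)$, where $u$ is the minimum of the path so far. By (3.1), $u$ has discounted law $\pi_\epsilon$ on $[-\epsilon,0]$. Subtracting the two expectations gives (2.7).

All pairs on the right of (2.7) are live, because $\beta\ge2\epsilon$ on $[-\epsilon,0]$. The same coupling transfers the pathwise assertions to $P_{0,0}$. ∎

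### 5.3 Proof of the Corollary

Work on $\{\tau_s^+<\infty\}$. Since $\eta(I_t)$ is nonincreasing in $t$, we have $\tau_s^+<\sigma$ exactly when $\eta(I_{\tau_s^+})>s$. By (3.1), $I_{\tau_s^+}$ has no atoms in $(-\infty,0)$. So this event coincides a.s. with $\{I_{\tau_s^+}\ge m_s\}$.

Hence, up to a null set, $\tau_s^+<T$ exactly when $\bar\varepsilon_r\le r-(m_s\vee\xi(r))$ for all $r\in(0,s]$. The first formula follows from (3.4).

On each path, the conditions $\tau^+_{s-}\le T$ and $\tau_s^+<T$ differ for at most one attained level $s$. So the compensation formula and Lemma 3 give
$$E[e^{-q\tau};\tau<\sigma,\ S_\tau\in ds,\ X_\tau\in dz]=E\big[e^{-q\tau_s^+}C_{I_{\tau_s^+},s}(dz);\ \tau_s^+<T\big]\,ds .$$
Suppose $\eta(m)>s$. Then $\ell(m,s)=\xi(s)$, and $\eta_s(m\wedge u)=\eta_s(0\wedge u)$ for all $u$. So the times $\theta$ and $\gamma$ do not depend on $m$, and $C_{m,s}=C_{0,s}$ by Lemma 3. This gives the second formula. ∎

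### 5.4 Two complements

**Potential measure.** Let $q>0$. The $q$-resolvent density of $X$ is $e^{\Phi(x-z)}/\psi'(\Phi)-W(x-z)$ by [9, Theorem 2.7]. Also $E[e^{-qT+\Phi X_T}]=1$, because $X\le b$ up to time $T$. By the strong Markov property, the $q$-potential density of $X$ killed at $T$ is
$$E[e^{-qT}W(X_T-z)]-W(-z),$$
which Theorem 2 evaluates.

**Degenerate or unbounded boundaries.** The bound $\eta\le b$ is only a localisation, since replacing $\eta$ by $\eta\wedge b$ replaces $T$ by $T\wedge\tau_b^+$.

Now let $\xi(s)\le s$ and $\eta(m)\ge m$ be arbitrary Borel functions. The pair $(\xi-\epsilon,\eta+\epsilon)$ satisfies (H1) and (H2). Its exit time decreases to $T$ as $\epsilon\downarrow0$, because the inequalities defining the exit are strict. By right-continuity, the law of $(T,I_T,S_T,X_T)$ on $\{T<\infty\}$ is the weak limit of the laws for these pairs.

## 6. Proof of Theorem 3

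Here $W$ is continuous on $\mathbb R$ with $W(0)=0$. Almost surely $I_t<0$ for all $t>0$, and $\limsup_{t\to\infty}X_t=\infty$.

Necessity of (2.8) follows by dropping the indicator in the definition of regularity. Now assume (2.8), and put
$$H(p,y)=\int_0^pW(Q(t)-y)\,dt-W(-y),\qquad p\in[0,1],\ y\in\mathbb R .$$
The function $H$ is jointly continuous and nondecreasing in $p$. It satisfies $H(1,\cdot)\ge0$ everywhere, and $H(0,y)<0$ for $y<0$. So $p(y)\in(0,1]$ is well defined. By minimality, $Q(t)>y$ for $t<p(y)$. By left-continuity, $y\le\eta_\mu(y)<\infty$.

**Step 1: the bound.** Let $U$ be regular with $X_U\sim\mu$, and let $y<y'<0$. Among events of a given probability, the expectation of $W(X_U-y')$ is largest on an upper tail of $X_U$. Hence
$$W(-y')=E[W(X_U-y');I_U\ge y']\le\int_0^{P(I_U\ge y')}W(Q(t)-y')\,dt .$$
Letting $y'\downarrow y$ gives $H(P(I_U>y),y)\ge0$. Therefore
$$P(I_U>y)\ge p(y).\tag{6.1}$$

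**Step 2: monotonicity.** Fix $y_0<0$, and put $p_0=p(y_0)$ and $z=Q(p_0)$. We show that $H(p_0,y)\ge0$ for every $y>y_0$.

If $y\ge z$, then $W(Q(t)-y)=0$ for $t\ge p_0$. So $H(p_0,y)=H(1,y)\ge0$.

Now let $y_0<y<z$. Let $U$ be the exit time of $\hat X=y-X$ from $[y_0,z]$. It is a.s. finite. Since $\hat X$ has no negative jumps, $\hat X_U\in\{y_0\}\cup[z,\infty)$, and so $H(p_0,\hat X_U)\ge0$. For every $w\in\mathbb R$,
$$E\,W(w-\hat X_U)\ge W(w-y).$$
This is trivial for $w\le y$, and follows from (3.3) at level $y-w$ otherwise. Equality holds for $w\ge z$, because then $I_U<y-w$ forces $X_U<y-w$.

Use the equality for $w=Q(t)$ with $t\le p_0$, and the inequality for $w=0$. This gives $H(p_0,y)\ge E\,H(p_0,\hat X_U)\ge0$.

Thus $p$ is nonincreasing and $\eta_\mu$ is nondecreasing.

**Step 3: a separated approximation.** For $\epsilon>0$, let $\mu_\epsilon$ be $\mu$ shifted up by $\epsilon$. It also satisfies the hypotheses. Write $H_\epsilon$, $p_\epsilon$ and $\eta_\epsilon=Q\circ p_\epsilon+\epsilon$ for the corresponding objects. By Step 2, $p_\epsilon$ is nonincreasing and $\eta_\epsilon$ is nondecreasing on $(-\infty,0)$.

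The function $H_\epsilon(\cdot,y)$ is strictly increasing on $[0,p(y)]$ and positive on $[p(y),1]$. So $p_\epsilon(y)$ is its only zero, and $p_\epsilon(y)<p(y)$. By joint continuity and compactness, $p_\epsilon$ is continuous. Also $p_\epsilon(y)W(\epsilon)\le W(-y)$, so $p_\epsilon(0-)=0$.

Finally, $\eta_\epsilon(y)\ge\eta_\mu(y)+\epsilon\ge y+\epsilon$. Put $\eta_\epsilon(0)=1$; this value is used only at time zero. Then $\eta_\epsilon$ is separated. Let $\sigma_\epsilon$ be its draw-up time. It is a.s. finite, because $\eta_\epsilon(I_t)\le\eta_\epsilon(I_1)$ for $t\ge1$ and $\limsup X=\infty$.

Let $\nu_\epsilon$ be the atomless measure with $\nu_\epsilon([y,0])=p_\epsilon(y)$. Changing variables,
$$\int_{[y,0]}W(\eta_\epsilon(u)-y)\,\nu_\epsilon(du)=\int_0^{p_\epsilon(y)}W(Q(t)+\epsilon-y)\,dt=W(-y).$$
By the uniqueness in Theorem 1, $I_{\sigma_\epsilon}$ has law $\nu_\epsilon$. Hence $p_\epsilon(I_{\sigma_\epsilon})$ is uniform on $(0,1)$, and
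$$X_{\sigma_\epsilon}=Q(p_\epsilon(I_{\sigma_\epsilon}))+\epsilon\sim\mu_\epsilon .$$
Equation (2.1) says that $\sigma_\epsilon$ is regular.

**Step 4: the limit.** As $\epsilon\downarrow0$, $p_\epsilon(y)$ increases to a zero of $H(\cdot,y)$ that is at most $p(y)$. By minimality the limit is $p(y)$. By left-continuity of $Q$, $\eta_\epsilon\downarrow\eta_\mu$ on $(-\infty,0)$.

The inequalities defining the stopping times are strict, so $\sigma_\epsilon\downarrow\sigma_\mu$. By right-continuity, $X_{\sigma_\epsilon}\to X_{\sigma_\mu}$ and $I_{\sigma_\epsilon}\to I_{\sigma_\mu}$. Therefore $X_{\sigma_\mu}\sim\mu$, and
$$P(I_{\sigma_\mu}>y)\le\lim_{\epsilon\downarrow0}p_\epsilon(y)=p(y).\tag{6.2}$$

Fix $y<0$, and let
$$M_t=W(X_t-y)\mathbf 1_{\{I_t\ge y\}}=W(X_{t\wedge\tau_y^-}-y).$$
By (3.3), $M$ is a nonnegative right-continuous local martingale, hence a supermartingale. So
$$W(-y)=E\,M_{\sigma_\epsilon}\le E\,M_{\sigma_\mu}\le M_0=W(-y).$$
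Thus $\sigma_\mu$ is regular. Inequality (6.1) now applies to $\sigma_\mu$, and with (6.2) it gives $P(I_{\sigma_\mu}>y)=p(y)$. Optimality is then (6.1). ∎
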